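\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[A Short Proof of Uniqueness in Random Utility]{A Short Proof of the Uniqueness Theorem for Random Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{T22} showed that choice data have a unique random utility representation exactly when no two supported paths of their probability flow diagram branch. We give a short, self-contained proof. It rests on one observation: a representation with no branching pair in its support must give each order the smallest Block--Marschak polynomial on its path. The proof neither decomposes a flow nor looks for edges that belong to a single path. The same observation yields Turansick's other two theorems, on contour sets and on identification of the support.
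\end{abstract}

\maketitle

\section{Introduction}

An analyst who observes choice frequencies would like to learn the preferences behind them. In the random utility model of \citet{BM60}, this means learning a distribution over linear orders. With four or more alternatives that can be impossible, even when every menu is observed \citep{Fi98}. \citet{T22} determined exactly when it is possible. He reads the data as weights on a graph whose paths are the linear orders. His main theorem says that the representation is unique if and only if no two paths with positive edge weights differ, then meet, then differ again. Such paths are said to branch.

The condition in this theorem concerns all paths with positive edge weights, while a given representation may use only a few of them. The original proof builds new representations by a flow decomposition algorithm in one direction, and finds an edge private to each path in the other. A third argument then shows that the condition can be tested on the support of a single representation.

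We replace these three arguments with one. The probability of an order cannot exceed the smallest weight on its path, which we call its bottleneck. We show in a few lines that if some order falls short of its bottleneck, then two orders in the support branch. A representation without such a pair therefore equals the bottleneck function. This formula says both that the representation is determined by the data and that it uses every path with positive edge weights. Together with the familiar exchange from Fishburn's example, it gives all three theorems of \citet{T22} at full strength.

Section 2 sets up the model. Section 3 states the theorems and explains the argument, and Section 4 compares it with earlier proofs. The appendix contains the complete proofs, which invoke no outside result.

\subsection{Related Literature}

The identity between Block--Marschak polynomials and probabilities of contour sets is due to \citet{Fa78}, and the graph is due to \citet{Fio04}. Theorems 1--3 below are those of \citet{T22}. \citet{DS23} show that the condition in Theorem 2 expresses non-adjacency of two vertices of the random utility polytope, and they recover Turansick's results in these terms. \citet{S24} and \citet{CT25} obtain identification by restricting the model.

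The closest argument to ours is that of \citet{CT24}. They prove that any two observationally equivalent distributions are connected by a sequence of exchanges of terminal segments, which they call Ryser swaps, and deduce Theorem 2 as a corollary. Our Claim 1 is one such swap. Each round of their ``zippering'' procedure pairs an order that has a desired initial segment with an order that has a desired contour set. Our Claim 2 selects a pair of the same kind. What we add is the comparison with the bottleneck, which turns a single such selection into a formula for the representation.

There is a parallel literature on networks. An acyclic network in which every source--sink path has a private edge is called a funnel \citep{MMNS18}, and flows on funnels have unique path decompositions \citep{K22}. \citet{XZF26} give a short proof of the criterion for being a funnel. They also characterize the networks in which all paths can carry their bottleneck capacities simultaneously, a counterpart of the first statement of our Corollary 1. The bottleneck formula for a unique representation can be read off from private edges, so it is implicit in these papers and in \citet{T22}. Our contribution is to derive it directly from the support of one representation and to deduce the theorems from it.

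\section{The Random Utility Model and Fishburn's Example}

Let $X$ be a set of $n\geq 1$ alternatives and let $\Pi$ be the set of linear orders on $X$. We write an order as a list $\pi=x_1x_2\cdots x_n$, best first. A system of choice probabilities $(X,P)$ specifies a distribution $P_A$ on each non-empty $A\subseteq X$.

\begin{definition}
A distribution $\nu$ on $\Pi$ is a \emph{representation} of $(X,P)$ if, whenever $x\in A\subseteq X$,
\[
P_A(x)=\nu\{\pi : x\text{ is the best element of }A\text{ under }\pi\}.
\]
Its \emph{support} is $S_\nu=\{\pi:\nu(\pi)>0\}$. The system is \emph{rationalizable} if it has a representation.
\end{definition}

\begin{definition}
The \emph{Block--Marschak polynomials} are defined for $x\in A\subseteq X$, starting from $A=X$, by
\[
q(x,A)=P_A(x)-\sum_{A\subsetneq B\subseteq X}q(x,B).
\]
\end{definition}

Let $M_{x,A}$ be the set of orders under which the alternatives ranked weakly below $x$ are exactly those in $A$. Every representation $\nu$ satisfies Falmagne's identity
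\begin{equation}\label{eq:F}
\nu(M_{x,A})=q(x,A).
\end{equation}
Indeed, $x$ is best in $A$ exactly when the order lies in one of the disjoint sets $M_{x,B}$ with $B\supseteq A$. Hence $P_A(x)=\sum_{B\supseteq A}\nu(M_{x,B})$, and the two sides of \eqref{eq:F} obey the same recursion.

The \emph{probability flow diagram} has the subsets of $X$ as its nodes. For each $x\in A$ it has an edge of weight $q(x,A)$ from $A$ to $A\setminus\{x\}$. The paths from $X$ to $\emptyset$ correspond one-to-one to the orders: the path of $\pi=x_1\cdots x_n$ visits the sets
\[
A_k^\pi=X\setminus\{x_1,\dots,x_k\},\qquad 0\leq k\leq n.
\]
We identify each order with its path.

\begin{example}[\citealp{Fi98}]
Let $X=\{a,b,c,d\}$. Let $\nu_1$ be uniform on $\{abcd,\,badc\}$ and let $\nu_2$ be uniform on $\{abdc,\,bacd\}$. On a menu containing $a$ or $b$, the choice of each of these orders depends only on how it ranks $a$ and $b$. On any other menu, it depends only on how it ranks $c$ and $d$. So $\nu_1$ and $\nu_2$ represent the same data. All edges on these four paths have weight $\frac12$, and all other edges have weight zero.
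\end{example}

\section{Characterizing Uniqueness}

\begin{definition}
A path is \emph{supported} if all its edges have positive weight. Two paths $\pi$ and $\pi'$ are \emph{branching} if there are $1\leq i\leq j\leq n-1$ such that
\[
A_{i-1}^\pi\neq A_{i-1}^{\pi'},\qquad A_k^\pi=A_k^{\pi'}\ \text{ for } i\leq k\leq j,\qquad A_{j+1}^\pi\neq A_{j+1}^{\pi'}.
\]
\end{definition}

Equivalently, the paths share a node and differ somewhere before it and somewhere after it. (Given such a node, let $i,\dots,j$ be the maximal run of shared nodes around it.) Cutting the two lists at that node gives the form that we use. Two orders branch if and only if they can be written as
\begin{equation}\label{eq:B}
ht\ \text{ and }\ h't',\quad\text{where $h$ and $h'$ list the same set, $h\neq h'$, and $t\neq t'$.}
\end{equation}

\begin{theorem}[\citealp{T22}]
A rationalizable system $(X,P)$ has exactly one representation if and only if no two supported paths of its probability flow diagram are branching.
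\end{theorem}

The proof, given in the appendix, turns on the following quantity.

\begin{definition}
The \emph{bottleneck} of $\pi=x_1\cdots x_n$ is
\[
m(\pi)=\min_{1\leq k\leq n}q(x_k,A_{k-1}^\pi).
\]
\end{definition}

The function $m$ depends only on the data, and $\pi$ is supported exactly when $m(\pi)>0$. Since $\pi$ belongs to each set $M_{x_k,A_{k-1}^\pi}$, identity \eqref{eq:F} shows that every representation $\nu$ satisfies
\begin{equation}\label{eq:U}
\nu(\pi)\leq m(\pi)\leq 1\qquad\text{for all }\pi\in\Pi.
\end{equation}

There are two cases for a representation $\nu$. If $S_\nu$ contains a branching pair, we exchange their tails as in Example 1 and obtain a second representation. If it does not, then $\nu=m$.

Example 1 shows how a gap between $\nu$ and $m$ reveals a branching pair. The order $abdc$ has bottleneck $\frac12$ but probability zero under $\nu_1$. Its initial segments $a$, $ab$, $abd$ have probabilities $\frac12,\frac12,0$, so the third step is the first to fall below the bottleneck. Some order in the support must begin with $ab$ and not take that step, namely $abcd$. The edge for that step has weight $\frac12$, so some order in the support must take it after a different beginning, namely $badc$. These two orders branch.

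The same two cases give a test that uses one representation. Let $U_\pi(x)$ be the set of alternatives that $\pi$ ranks weakly above $x$.

\begin{theorem}[\citealp{T22}]
A representation $\nu$ of $(X,P)$ is the only one if and only if there are no $\pi,\pi'\in S_\nu$ and $x,y,z\in X$ such that
\begin{enumerate}
\item[(a)] both orders rank both $x$ and $y$ strictly above $z$,
\item[(b)] $x\neq y$,
\item[(c)] $U_\pi(z)\neq U_{\pi'}(z)$, and
\item[(d)] $U_\pi(x)=U_{\pi'}(y)$.
\end{enumerate}
\end{theorem}

Conditions (a)--(d) are another way of saying that $\pi$ and $\pi'$ branch. Finally, the exchange of tails can be made large enough to remove an order from the support, which gives the third theorem.

\begin{theorem}[\citealp{T22}]
All representations of a rationalizable system have the same support if and only if there is only one representation.
\end{theorem}

\section{Discussion}

The proof of Theorem 1 uses identity \eqref{eq:F}, one exchange of tails, and one comparison of three probabilities. Earlier routes use more. The route through funnels has a short proof that a private edge exists on each path, and this gives sufficiency. For necessity it must still produce a representation that uses prescribed supported paths, which is the role of flow decomposition in \citet{T22}. The route of \citet{DS23} passes through the geometry of the flow polytope. That of \citet{CT24} passes through a description of all observationally equivalent distributions. Those two papers prove more than uniqueness, and our argument does not replace their other results.

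Here the formula $\nu=m$ serves both directions. We never need that inflow equals outflow, or that non-negative Block--Marschak polynomials imply rationalizability. The formula also gives a numerical test, together with a bound on how far apart two representations can be.

\begin{corollary}
A rationalizable system has exactly one representation if and only if $\sum_\pi m(\pi)=1$. Moreover, any two representations $\mu$ and $\nu$ satisfy
\[
\frac12\sum_\pi|\mu(\pi)-\nu(\pi)|\leq\sum_\pi m(\pi)-1.
\]
\end{corollary}

In Example 1 the bottlenecks sum to $2$, and $\nu_1$ and $\nu_2$ attain the bound.

\appendix
\section{Omitted Proofs}

In both claims, $\nu$ is a representation of $(X,P)$.

\begin{claim}
If $S_\nu$ contains a branching pair, then $(X,P)$ has a representation with a different support.
\end{claim}

\begin{proof}
Write the pair as $ht$ and $h't'$, as in \eqref{eq:B}. Then $ht$, $h't'$, $ht'$ and $h't$ are four distinct orders. On a menu that meets the set listed by $h$, the choice of each depends only on its first block. On any other menu, it depends only on its second block. So on every menu the pairs $\{ht,h't'\}$ and $\{ht',h't\}$ make the same choices, counted with multiplicity. Subtract $\min\{\nu(ht),\nu(h't')\}$ from the probability of each order in the first pair, and add it to that of each order in the second. The result is a representation that gives probability zero to $ht$ or to $h't'$.
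\end{proof}

\begin{claim}
If $S_\nu$ contains no branching pair, then $\nu=m$.
\end{claim}

\begin{proof}
Suppose $\nu\neq m$. By \eqref{eq:U}, some $\pi=x_1\cdots x_n$ has $\nu(\pi)<m(\pi)$. Let $H_k$ be the set of orders that begin with $x_1\cdots x_k$, so that $H_0=\Pi$ and $H_n=\{\pi\}$. Take the least $k$ with $\nu(H_k)<m(\pi)$. Then $k\geq1$, since $m(\pi)\leq 1$. Put $M=M_{x_k,A_{k-1}^\pi}$. By the choice of $k$ and by \eqref{eq:F},
\[
\nu(H_{k-1})\geq m(\pi)>\nu(H_k)\qquad\text{and}\qquad \nu(M)\geq m(\pi)>\nu(H_k).
\]
So $S_\nu$ contains orders $\sigma\in H_{k-1}\setminus H_k$ and $\tau\in M\setminus H_k$. Both have $\{x_1,\dots,x_{k-1}\}$ as their set of $k-1$ best alternatives. The order $\sigma$ lists this set as $\pi$ does and does not continue with $x_k$. The order $\tau$ continues with $x_k$, so it must list this set differently. By \eqref{eq:B}, $\sigma$ and $\tau$ branch, a contradiction.
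\end{proof}

\subsection{Proof of Theorem 1}

For necessity, let $\nu$ be the only representation. By Claim 1, $S_\nu$ contains no branching pair. By Claim 2, $\nu=m$, so $S_\nu$ is the set of all supported paths. Hence no two supported paths branch.

For sufficiency, suppose that no two supported paths branch. By \eqref{eq:U}, the support of any representation consists of supported paths, so it contains no branching pair. By Claim 2, every representation equals $m$. \qed

\subsection{Proof of Theorem 2}

We first show that
\begin{equation}\label{eq:S}
\nu\text{ is the only representation}\iff S_\nu\text{ contains no branching pair.}
\end{equation}
Claim 1 gives the forward implication. If $S_\nu$ contains no branching pair, then by \eqref{eq:U} and Claim 2 every representation $\mu$ satisfies $\mu\leq m=\nu$. Both have total mass one, so $\mu=\nu$.

It remains to check that $\pi=x_1\cdots x_n$ and $\pi'=x_1'\cdots x_n'$ branch exactly when (a)--(d) hold for some $x,y,z$. Note that $U_\pi(x_k)=X\setminus A_k^\pi$.

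Suppose they branch, with $i\leq j$ as in the definition. Set $x=x_i$, $y=x_i'$ and $z=x_{j+1}$. The equality $A_i^\pi=A_i^{\pi'}$ gives (d). It also gives (a), because this common set contains $z$ but neither $x$ nor $y$. The paths agree at $i$ and differ at $i-1$, which gives (b). They agree at $j$ and differ at $j+1$, so $z\neq x_{j+1}'$. Thus $z$ occupies different positions in the two orders, which gives (c).

Conversely, suppose (a)--(d) hold. Cut the orders as $\pi=ht$ and $\pi'=h't'$, with $h$ ending in $x$ and $h'$ ending in $y$. By (d), $h$ and $h'$ list the same set, and by (b), $h\neq h'$. By (a), $z$ occurs in $t$, so $t=t'$ would contradict (c). Hence \eqref{eq:B} holds. \qed

\subsection{Proof of Theorem 3}

If a representation $\nu$ is not the only one, then $S_\nu$ contains a branching pair by \eqref{eq:S}, and Claim 1 gives a representation with a different support. The other direction is immediate. \qed

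\subsection{Proof of Corollary 1}

By \eqref{eq:U}, any two representations satisfy
\[
1+\frac12\sum_\pi|\mu(\pi)-\nu(\pi)|=\sum_\pi\max\{\mu(\pi),\nu(\pi)\}\leq\sum_\pi m(\pi).
\]
This is the stated bound, and it gives uniqueness when $\sum_\pi m(\pi)=1$. Conversely, a unique representation equals $m$ by Claims 1 and 2, so $m$ sums to one. \qed

\end{document}
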